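\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\s}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\m}{\mathfrak m}
\newcommand{\HH}{\mathcal H}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\dbot}{d_{\mathrm{bot}}}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PD}{PD}

\title{Generalized correction terms for arbitrary three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

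\begin{abstract}
We extend the intermediate $d$-invariants of Levine and Ruberman from $3$-manifolds with standard $\HF^\infty$ to all closed oriented $3$-manifolds. The extension retains conjugation invariance, duality, additivity and rational homology cobordism invariance, and it satisfies an inequality for every negative-semidefinite cobordism. A parallel construction extends the twisted correction term of Behrens and Golla to all subspaces of $H_1$. We also show that the twisted and untwisted bottom correction terms can be arbitrarily far apart.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the correction terms of $3$-manifolds with positive first Betti number. For a rational homology sphere, Ozsv\'ath and Szab\'o \cite{OSabs} extracted from Heegaard Floer homology a number $d(Y,\s)$ that is invariant under rational homology cobordism and constrains negative-definite fillings. For $b_1(Y)>0$, Levine and Ruberman \cite{LR1} replaced this number by two families $d(Y,\s,V)$ and $d^*(Y,\s,V)$, indexed by the subspaces $V\subset H_1(Y;\Q)$. Their construction requires $\HF^\infty(Y)$ to be \emph{standard}, that is, isomorphic as a module to $\Lambda^*H^1(Y)\otimes\Z[U,U^{-1}]$ in each torsion spin$^c$ structure. This holds when the triple cup product vanishes \cite[Theorem 3.2]{LR1}, but it fails already for $T^3$.

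Two later papers used twisted coefficients to go beyond the standard case. Behrens and Golla \cite{BG} defined a correction term $\underline d(Y,\s)$ for every $Y$. It corresponds to the single subspace $V=H_1(Y;\Q)$, and their inequality applies to cobordisms into which $H_1(Y;\Q)$ injects. Levine and Ruberman \cite{LR2} then treated the subspaces $V$ for which the triple cup product vanishes on the annihilator $V^\perp$. Neither paper covers the remaining subspaces, and both give twisted analogues of the invariants of \cite{LR1} rather than extensions of them. Here we remove the hypothesis altogether. Manifolds are smooth, compact, connected and oriented, and homology has rational coefficients unless indicated otherwise.

\begin{theorem}\label{thm:main}
To every closed $3$-manifold $Y$, torsion spin$^c$ structure $\s$, and subspace $V\subset H_1(Y)$, one can assign a rational number $d(Y,\s,V)$ with the following properties. Put
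\[
d^*(Y,\s,V)=-d(-Y,\s,V),\qquad \tilde d(Y,\s,V)=d(Y,\s,V)-\tfrac12b_1(Y)+\dim V .
\]
\begin{enumerate}
\item If $\HF^\infty(Y)$ is standard, then $d$ and $d^*$ are the invariants of \cite{LR1}.
\item If $V\subset V'$, then $\tilde d(Y,\s,V')-\tilde d(Y,\s,V)$ is a nonnegative even integer.
\item $d(Y,\bar\s,V)=d(Y,\s,V)$.
\item $d(Y,\s,H_1(Y))=d^*(Y,\s,0)$ and $d(Y,\s,0)=d^*(Y,\s,H_1(Y))$.
\item $d(Y\# Y',\s\#\s',V\oplus V')=d(Y,\s,V)+d(Y',\s',V')$.
\item Let $(W,\s)$ be a spin$^c$ cobordism from $(Y,\ft)$ to $(Y',\ft')$, with $b_2^+(W)=0$ and $\ft,\ft'$ torsion. Let $i$ and $i'$ be the maps from $H_1(Y)$ and $H_1(Y')$ to $H_1(W)$. If $i$ is injective on $V$ and $V'\supset(i')^{-1}(i(V))$, then
\[
c_1^2(\s)+b_2^-(W)\le 4\tilde d(Y',\ft',V')-4\tilde d(Y,\ft,V).
\]
\end{enumerate}
\end{theorem}

Rational homology cobordism invariance and the intersection form bound of \cite{LR1} follow for all $3$-manifolds (Corollaries \ref{cor:QHcob} and \ref{cor:filling}). Neither condition on the subspaces in (6) can be dropped (Example \ref{ex:T3b}). The same method extends the theory of \cite{BG} to all subspaces and all negative-semidefinite cobordisms.

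\begin{theorem}\label{thm:tw}
There is a second family $d^{\tw}(Y,\s,V)$, defined for all $Y$, $\s$, $V$ as above, that satisfies \textup{(2)--(6)} and for which $d^{\tw}(Y,\s,H_1(Y))$ is the invariant $\underline d(Y,\s)$ with rational coefficients.
\end{theorem}

For standard $Y$, write $\dbot(Y,\s)=d(Y,\s,H_1(Y))$. Behrens and Golla proved that $\underline d\le\dbot$ and did not expect equality in general \cite[Proposition 3.8 and the discussion after it]{BG}. We confirm this in Section \ref{sec:gap}, so the two families cannot be merged into one.

\begin{theorem}\label{thm:gap}
For every $g\ge1$ there are a $3$-manifold $Z$ with standard $\HF^\infty$ and $b_1(Z)=2g$, and a torsion spin$^c$ structure $\ft$, such that $\dbot(Z,\ft)-\underline d(Z,\ft)\ge2\lfloor g/2\rfloor$.
\end{theorem}

The construction has two ingredients. First, the untwisted Floer complex is the Koszul complex of the totally twisted one, and there is a unique element $\alpha\in\Lambda^*H_1(Y)\otimes\Q[U,U^{-1}]$ whose subtraction from the differential makes $\HF^\infty$ standard. The new differential has poles in $U$, but one can still ask which classes are represented by cycles without poles. Second, we pass to local cohomology along $V^\perp$. This has no effect on $d$ in the standard case, but in general our proofs of (4) and (6) depend on it.

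The first step is suggested by Kronheimer and Mrowka's description of $\overline{HM}$ as a twisted homology of the Picard torus \cite[Chapter IX]{KM}, refined by Lin and Miller Eismeier \cite{LM}. Their work suggests that $\alpha$ is governed by the triple cup product, but we neither prove nor use this. We borrow the language of local maps from involutive Floer homology \cite{HMZ}, and the handle-by-handle strategy from \cite{OSabs,BG}.

\section{Algebraic preliminaries}\label{sec:algebra}

All modules are graded, $U$ has degree $-2$, and the Koszul sign rule is in force. The shift $[n]$ raises degrees by $n$. For a $\Q[U]$-module $X$ we write $X^\infty=X[U^{-1}]$, and $X^*$ for the graded dual $\Hom_{\Q[U]}(X,\Q[U])$. Unadorned tensor products of $\Q[U]$-modules are over $\Q[U]$.

A \emph{lattice complex} is a free $\Q[U]$-module $X$, generated in finitely many degrees, with a $\Q[U]$-linear differential of degree $-1$ on $X^\infty$ whose homology $\HH(X)$ has finite rank over $\Q[U,U^{-1}]$. The differential need not preserve $X$. Let $N(X)\subset\HH(X)$ be the set of classes represented by cycles lying in $X$. This $\Q[U]$-submodule is bounded above in degree, and $N(X)^\infty=\HH(X)$.

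\begin{lemma}\label{lem:lattice}
We have $N(X\otimes X')=N(X)\otimes N(X')$ and $N(X^*)=N(X)^*$. In particular, the natural map $X^*\otimes X'^*\to(X\otimes X')^*$ induces isomorphisms on $\HH$ and on $N$.
\end{lemma}

\begin{proof}
Let $Z$ and $B$ be the intersections of $X$ with the cycles and the boundaries of $X^\infty$. The modules $X/Z$ and $Z/B=N(X)$ are torsion-free and bounded above, hence free. So $X\cong N(X)\oplus X_0$, where the differential vanishes on the first summand and $X_0^\infty$ is an acyclic subcomplex. Since $\Q[U,U^{-1}]$ is a graded field, the dual of $X_0^\infty$ and its tensor product with any complex are acyclic. Finally, dualizing commutes with inverting $U$ because $X$ is generated in finitely many degrees.
\end{proof}

Let $H$ be a $\Q$-vector space with basis $h_1,\dots,h_b$, let $v_1,\dots,v_b$ be the dual basis of $H^*$, and let $\Lambda$ be the exterior algebra on $H^*$, with $H^*$ in degree $-1$. An \emph{$H$-complex} is a lattice complex $M$ such that the differential $\partial$ preserves $M$, the module $\HH(M)$ has rank one, and $H$ acts linearly on $M$ by commuting $\Q[U]$-linear chain maps of degree zero. A \emph{local map} is a homogeneous, $H$-equivariant, $\Q[U]$-linear chain map that induces an isomorphism on $\HH$. Set
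\[
KM=\Lambda\otimes_\Q M,\qquad D=1\otimes\partial+\sum_j v_j\otimes h_j .
\]
The operator $D$ is independent of the basis and squares to zero. Any $\beta\in\Lambda[U,U^{-1}]$ of degree $-1$ is odd, so $D_\beta=D-\beta$ is a differential on $KM^\infty$. The \emph{leading term} of an element of $KM^\infty$ is its component in $\Lambda^0\otimes M^\infty$.

\begin{lemma}\label{lem:alpha}
There is a unique $\alpha=\alpha(M)$ of degree $-1$ such that $D_\alpha$ has a homogeneous cycle $\xi$ whose leading term is nonzero in $\HH(M)$. The homology of $D_\alpha$ is freely generated over $\Lambda[U,U^{-1}]$ by any such $\xi$. For $\beta\ne\alpha$, the homology of $D_\beta$ has rank less than $2^b$.
\end{lemma}

\begin{proof}
Filter by $F^p=\Lambda^{\ge p}\otimes M^\infty$. Choose a homogeneous cycle $x\in M^\infty$ that is nonzero in homology, and start with $\xi=x$ and $\alpha=0$. Suppose that $D_\alpha\xi\in F^p$, where $p\ge1$. Since $D_\alpha^2=0$, the component of $D_\alpha\xi$ in $\Lambda^p\otimes M^\infty$ is a cycle for $1\otimes\partial$. It therefore equals $\gamma x+(1\otimes\partial)y$, with $\gamma\in\Lambda^p[U,U^{-1}]$ and $y\in\Lambda^p\otimes M^\infty$ homogeneous. Then $D_{\alpha+\gamma}(\xi-y)\in F^{p+1}$. As $F^{b+1}=0$, this proves existence.

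For any $\beta$, the map $\lambda\mapsto\lambda\xi$ is a filtered chain map from $\Lambda[U,U^{-1}]$, with differential given by multiplication by $\alpha-\beta$, to $(KM^\infty,D_\beta)$. It is a quasi-isomorphism on the associated graded complexes, hence a quasi-isomorphism. This gives the last two assertions, and they imply uniqueness.
\end{proof}

From now on, $KM$ is regarded as a lattice complex with differential $D_{\alpha(M)}$. A homogeneous element of $\HH(KM)$ is a \emph{generator} if it generates this module over $\Lambda[U,U^{-1}]$, or equivalently if its leading term is nonzero in $\HH(M)$. For $V\subset H^*$, let $\omega_V\in\Lambda$ be the product of a basis of $V$, and put $\omega=\omega_{H^*}$. Define
\begin{align*}
\delta(M,V)&=\max\{\deg\xi\mid \xi\text{ is a generator and }\omega_V\xi\in N(KM)\},\\
\delta^{\tw}(M)&=\max\{\deg x\mid 0\ne x\in N(M)\text{ is homogeneous}\}.
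\end{align*}
These numbers are finite and all congruent modulo $2$. Since $N(KM)$ is a $\Lambda$-submodule, $\delta(M,V)$ is nondecreasing in $V$.

\begin{lemma}\label{lem:funct}
Let $M$ be an $H$-complex.
\begin{enumerate}
\item[(a)] If there is a local map $M\to M'$ of degree $e$, then $\alpha(M)=\alpha(M')$, $\delta(M,V)+e\le\delta(M',V)$, and $\delta^{\tw}(M)+e\le\delta^{\tw}(M')$.
\end{enumerate}
Let $r\colon G\to H$ be linear with transpose $i$, and let $M_G$ denote $M$ viewed as a $G$-complex.
\begin{enumerate}
\item[(b)] If $i$ is injective on $V$, then $\delta(M,V)\le\delta(M_G,i(V))$.
\item[(c)] For every $T\subset G^*$, we have $\delta(M_G,T)\le\delta(M,i^{-1}(T))$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the induced map $KM\to KM'$ is $\Lambda$-linear and commutes with $D$. It carries a cycle as in Lemma \ref{lem:alpha} to another such cycle. So the two elements $\alpha$ agree, generators go to generators, and $N$ goes into $N$. In (b), the same argument applies to the map $KM\to KM_G$ induced by $i$. It shows that $\alpha(M_G)=i(\alpha(M))$, and the map takes $\omega_V$ to $\omega_{i(V)}$.

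For (c), it suffices to treat surjective and injective $i$ separately. Suppose $i$ is surjective with kernel $L$. Then $KM_G=KM/L\cdot KM$, and every generator of $\HH(KM_G)$ is the image of a generator $\xi$ of $\HH(KM)$. Multiplication by $\omega_L$ defines a map $KM_G\to KM$ that commutes with the differentials up to sign. It takes $\omega_T$ times the image of $\xi$ to a nonzero multiple of $\omega_{i^{-1}(T)}\xi$, as required.

Suppose $i$ is an inclusion. Write $G^*=H^*\oplus L$ so that $T=(T\cap H^*)\oplus L_0$ with $L_0\subset L$. Then $KM_G=\Lambda^*L\otimes KM$, with the differential acting on the second factor, so $N(KM_G)=\Lambda^*L\otimes N(KM)$. The component $\xi$ of a generator $\xi_G$ in $\Lambda^0L\otimes\HH(KM)$ is a generator. Extend a basis of $L_0$ to one of $L$. In the resulting monomial basis, the coefficient of $\omega_{L_0}$ in $\omega_T\xi_G$ is a nonzero multiple of $\omega_{T\cap H^*}\xi$.
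\end{proof}

In particular, negating the action of $H$ does not change $\delta(M,V)$.

\begin{lemma}\label{lem:tensor}
\begin{enumerate}
\item[(a)] For an $H$-complex $M$ and an $H'$-complex $M'$, the $(H\oplus H')$-complex $M\otimes M'$ satisfies
\[
\delta(M\otimes M',V\oplus V')=\delta(M,V)+\delta(M',V'),\quad \delta^{\tw}(M\otimes M')=\delta^{\tw}(M)+\delta^{\tw}(M').
\]
\item[(b)] For an $H$-complex $M$, we have $\delta(M^*,H^*)=-\delta(M,0)$ and $\delta^{\tw}(M^*)=-\delta^{\tw}(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statements about $\delta^{\tw}$ are immediate from Lemma \ref{lem:lattice}.

(a) By uniqueness, $\alpha(M\otimes M')=\alpha(M)+\alpha(M')$. Thus $K(M\otimes M')=KM\otimes KM'$ as lattice complexes. Put $N=N(KM)$ and $T=\omega_V\HH(KM)$, and let $\epsilon\colon T\to\HH(M)$ send $\omega_Vy$ to the leading term of $y$. Then $\epsilon(N\cap T)$ is free of rank one over $\Q[U]$, generated in degree $\delta(M,V)$. Use primes for the same objects associated to $M'$. The quotient $N/(N\cap T)$ is torsion-free, so $N\cap T$ is a summand of $N$, and likewise for $N'$. Hence
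\[
(N\otimes N')\cap(T\otimes T')=(N\cap T)\otimes(N'\cap T').
\]
Now use Lemma \ref{lem:lattice} and apply $\epsilon\otimes\epsilon'$.

(b) Let $H$ act on $M^*$ by minus the transpose. Evaluation then gives a $\Lambda$-bilinear pairing $\langle\,,\rangle\colon KM^*\times KM\to\Lambda[U]$ compatible with $D$. The coefficient of $\omega$ in this pairing identifies $KM^*$ with the dual of $KM$, up to a shift, and identifies $D_{-\beta}$ with the dual of $D_\beta$. The rank statement in Lemma \ref{lem:alpha} gives $\alpha(M^*)=-\alpha(M)$. By Lemma \ref{lem:lattice}, the modules $N(KM^*)$ and $N(KM)$ are therefore dual.

Let $\xi\in\HH(KM^*)$ be a generator and let $y\in\HH(KM)$ be homogeneous. The coefficient of $\omega$ in $\langle\omega\xi,y\rangle$ is the $\Lambda^0$-component of $\langle\xi,y\rangle$. It vanishes if $y$ is not a generator. Since the pairing is perfect, it is a nonzero multiple of $U^{-(\deg\xi+\deg y)/2}$ if $y$ is a generator. So $\omega\xi\in N(KM^*)$ if and only if $\deg\xi+\delta(M,0)\le0$.
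\end{proof}

We next recall some local cohomology; see \cite[\S3.5]{BH}. Let $S=\Q[[h_1,\dots,h_b]]$ be the completed symmetric algebra of $H$, in degree zero, with maximal ideal $\m$. For a tuple $\mathbf a=(a_1,\dots,a_k)$ in $H$, form the complexes of $S$-modules
\[
\Gamma_{\mathbf a}=\bigotimes_j\bigl(S\to S[a_j^{-1}]\bigr),\qquad
\Gamma_{\mathbf a}^{(n)}=\bigotimes_j\bigl(S\xrightarrow{a_j^n}S\bigr),
\]
in degrees $0,\dots,-k$. The first is the direct limit of the second, and projection to degree zero is a chain map $\Gamma_{\mathbf a}\to S$. Write $\Gamma_{\mathbf a}P=\Gamma_{\mathbf a}\otimes_SP$. If the $a_j$ act locally nilpotently on the homology of $P$, then $\Gamma_{\mathbf a}P\to P$ is a quasi-isomorphism.

For the basis $\mathbf h$, there is a surjective quasi-isomorphism $\pi\colon\Gamma_{\mathbf h}\to E[-b]$, where $E$ is the module of inverse polynomials and $\Hom_\Q(E,\Q)=S$. For a finitely generated free $S[U]$-module $P$, with $P^\vee=\Hom_{S[U]}(P,S[U])$, we thus have
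\begin{equation}\label{eq:matlis}
P=(E\otimes_SP^\vee)^* .
\end{equation}
A \emph{finite complex} is a chain complex $P$ of such modules, finitely generated in total, for which $\HH(P)$ has finite rank. Then $\m$ acts nilpotently on $\HH(P)$, so $\HH(P)\cong\HH(\Gamma_{\mathbf h}P)\cong\HH(E\otimes_SP)[-b]$. By \eqref{eq:matlis},
\begin{equation}\label{eq:localdual}
\HH(P^\vee)\text{ is naturally dual to }\HH(P),\text{ up to a shift.}
\end{equation}
If $C$ is a finite complex with $\HH(C)$ of rank one, then $\Gamma_{\mathbf a}C\to C$ is a local map of $H$-complexes.

\begin{lemma}\label{lem:gamma}
Let $C$ and $C'$ be finite complexes for $H$ and $H'$, with $\HH(C)$ and $\HH(C')$ of rank one. The following hold for $\delta$ and, omitting the subspaces, for $\delta^{\tw}$.
\begin{enumerate}
\item[(a)] If $\mathbf a'$ lies in the span of $\mathbf a$ in $H$, then $\delta(\Gamma_{\mathbf a}C,V)\le\delta(\Gamma_{\mathbf a'}C,V)$.
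\item[(b)] Let $C\mathbin{\hat\otimes}C'$ be obtained from $C\otimes C'$ by extending scalars to the power series ring of $H\oplus H'$. For tuples $\mathbf a$ in $H$ and $\mathbf a'$ in $H'$,
\[
\delta(\Gamma_{(\mathbf a,\mathbf a')}(C\mathbin{\hat\otimes}C'),V\oplus V')=\delta(\Gamma_{\mathbf a}C,V)+\delta(\Gamma_{\mathbf a'}C',V').
\]
\item[(c)] $\delta(\Gamma_{\mathbf h}C^\vee[b],0)=-\delta(C,H^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We give the proofs for $\delta$; for $\delta^{\tw}$, omit $K$ throughout. Equip $K\Gamma^{(n)}_{\mathbf a}C$ with the differential $D_{\alpha(C)}$. The direct limit of these lattice complexes is $K\Gamma_{\mathbf a}C$, and both $\HH$ and $N$ commute with this limit.

(a) Given $n$, for large $l$ every $(a'_j)^l$ lies in the ideal $(a_1^n,\dots,a_k^n)$. The exterior powers of a matrix of coefficients define an $S$-linear chain map $\Gamma^{(n)}_{\mathbf a}\to\Gamma^{(l)}_{\mathbf a'}$ that is the identity in degree zero. Hence $N(K\Gamma_{\mathbf a}C)\subset N(K\Gamma_{\mathbf a'}C)$ inside $\HH(KC)$.

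(b) Let $P$ and $P'$ be lattice complexes that are finitely generated and free over $S[U]$ and $S'[U]$, with differentials linear over these rings. The module $E$ for $H\oplus H'$ is the tensor product of those for $H$ and $H'$. So by \eqref{eq:matlis}, the map $P\otimes P'\to P\mathbin{\hat\otimes}P'$ has the form $X^*\otimes X'^*\to(X\otimes X')^*$, and it induces isomorphisms on $\HH$ and $N$ by Lemma \ref{lem:lattice}. Taking $P=C$ and $P'=C'$ shows that $C\otimes C'\to C\mathbin{\hat\otimes}C'$ is local, so both sides have the same $\alpha$. Now take $P=K\Gamma^{(n)}_{\mathbf a}C$ and $P'=K\Gamma^{(n)}_{\mathbf a'}C'$, pass to the limit, and apply Lemma \ref{lem:tensor}(a).

(c) Let $M=E\otimes_SC^\vee$, so that $C=M^*$. By Lemma \ref{lem:tensor}(b), it suffices to show that the local map $\pi\colon\Gamma_{\mathbf h}C^\vee[b]\to M$ is onto on the modules $N$. For $\delta^{\tw}$ this is clear, as $\pi$ is a quasi-isomorphism.

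For $\delta$, note that $K\pi$ is a surjective quasi-isomorphism with respect to $D$. Filter $E$ by the submodules annihilated by the powers of $\m$. This gives an exhaustive increasing filtration of $(KM,D)$ whose quotients have the form $\Lambda\otimes Q$, with $Q$ a complex of free $\Q[U]$-modules. The cycles of $Q$ and the quotient by them are free with zero differential. So $(KM,D)$ is a semifree differential graded $\Lambda[U]$-module, and $K\pi$ has a $\Lambda[U]$-linear section commuting with $D$. The section also commutes with $D_\alpha$, so every $D_\alpha$-cycle in $KM$ lifts to a $D_\alpha$-cycle.
\end{proof}

\section{Correction terms for arbitrary three-manifolds}\label{sec:def}

Let $Y$ be a closed $3$-manifold with torsion spin$^c$ structure $\s$. We take $H=H^1(Y)$, so that $H^*=H_1(Y)$ and $b=b_1(Y)$. The totally twisted complex $\underline{\CF}^{\le0}(Y,\s)$ is finitely generated and free over $\Q[H^1(Y;\Z)][U]$. It is a copy of $\underline{\CF}^-$, graded so that the generator for $S^3$ has degree zero. We use the following facts.

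\begin{enumerate}
\item[(F1)] Its graded chain homotopy type is an invariant of $(Y,\s)$. For the canonical orientation system, $\underline{\HF}^\infty(Y,\s)\cong\Q[U,U^{-1}]$, with $H^1(Y;\Z)$ acting trivially \cite[\S8 and Theorem 10.12]{OSprop}.
\item[(F2)] The complex of a connected sum is homotopy equivalent to the tensor product over $\Q[U]$ of the complexes of the summands \cite[Proposition 2.3 and its proof]{BG}.
\item[(F3)] Up to the involution $h\mapsto-h$ of $H^1(Y;\Z)$, the complex of $(Y,\bar\s)$ is equivalent to that of $(Y,\s)$, and the complex of $(-Y,\s)$ is equivalent to its dual over $\Q[H^1(Y;\Z)][U]$. See \cite[Theorem 2.4]{OSprop}, \cite[\S\S5, 7]{OS4} and \cite[\S6]{JM2}.
\item[(F4)] Let $W$ be the cobordism from $Y$ to $Y'$ given by a $2$-handle attached along a rationally null-homologous knot, with $b_2^+(W)=0$. Then $H^1(Y)\cong H^1(W)$ injects into $H^1(Y')$. For a spin$^c$ structure on $W$ that is torsion on both ends, the $\Q[H^1(Y;\Z)][U]$-linear cobordism map between the totally twisted complexes induces an isomorphism on $\underline{\HF}^\infty$ \cite[\S4.1]{BG}; see also \cite[\S2.3]{LR2}.
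\end{enumerate}

The map $h\mapsto e^h$ identifies $S$ with the completion of $\Q[H^1(Y;\Z)]$ at the augmentation ideal. Set
\[
C(Y,\s)=\bigl(\underline{\CF}^{\le0}(Y,\s)\otimes_{\Q[H^1(Y;\Z)]}S\bigr)[b/2].
\]
Completion is flat, so by (F1) this is a finite complex with $\HH=\underline{\HF}^\infty(Y,\s)[b/2]$, and $H$ acts by zero on $\HH$. With this shift, the map in (F4) has degree
\[
e(W,\s)=\tfrac14\bigl(c_1^2(\s)+b_2^-(W)\bigr),
\]
by the grading formula of \cite[Theorem 7.1]{OS4}.

\begin{definition}
For $V\subset H_1(Y)$, choose a tuple $\mathbf a$ spanning $V^\perp\subset H^1(Y)$, and put
\[
\tilde d(Y,\s,V)=\delta(\Gamma_{\mathbf a}C(Y,\s),V),\qquad
\tilde d^{\tw}(Y,\s,V)=\delta^{\tw}(\Gamma_{\mathbf a}C(Y,\s)).
\]
Define $d$ and $d^{\tw}$ by adding $\frac12b_1(Y)-\dim V$ to these numbers.
\end{definition}

These are independent of $\mathbf a$ by Lemma \ref{lem:gamma}(a), and of the Heegaard diagram by (F1) and Lemma \ref{lem:funct}(a). For $V=H_1(Y)$ the tuple may be taken empty. Then $d^{\tw}$ is the largest grading of a class in $\underline{\HF}^{\le0}$ that survives in $\underline{\HF}^\infty$, which is $\underline d(Y,\s)$.

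\begin{proposition}\label{prop:agree}
If $\HF^\infty(Y)$ is standard, then $d(Y,\s,V)$ and $d^*(Y,\s,V)$ agree with the invariants of \cite{LR1}.
\end{proposition}

\begin{proof}
Write $C=C(Y,\s)$. The Koszul complex $\Lambda\otimes S$ resolves $\Q$, so projection onto $\omega\otimes C/\m C$ is a quasi-isomorphism $\rho$ from $(KC,D)$ to the untwisted complex $\CF^{\le0}(Y,\s;\Q)$. It takes degree $k$ to Heegaard Floer grading $k+b/2$.

We check that $\rho$ respects the action of $H_1(Y)$ on homology, up to an overall sign. In a basis of intersection points, write $\partial\equiv\partial_0+\sum h_j\partial_j$ modulo $\m^2$. Then $\partial_j$ counts each disk weighted by the value of $v_j$ on it, so it is the chain map defining the action of $v_j$. Let $z$ be a $D$-cycle, and let $\omega\otimes c$ and $\omega\otimes c_j$ be the top components of $z$ and $v_jz$. The top component of the equation $Dz=0$ reads $(-1)^b\partial c+\sum h_jc_j=0$. Its $h_j$-coefficient shows that $\rho(v_jz)$ is homologous to $(-1)^{b+1}\partial_j\rho(z)$.

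Since $\HF^\infty(Y,\s)$ has rank $2^b$, Lemma \ref{lem:alpha} gives $\alpha(C)=0$. As $\m$ annihilates the homology of $(KC,D)$, the map $K\Gamma_{\mathbf a}C\to KC$ is a quasi-isomorphism. So $N(K\Gamma_{\mathbf a}C)$ is the image of $\HF^{\le0}$ in $\HF^\infty$.

By the reformulation in terms of $\HF^-$ in \cite[\S3]{LR1}, the invariant defined there is the largest grading of an element of this image that lies in the kernel of $V$ and is nonzero in the quotient of that kernel by the $H_1$ action. Both the kernel and the quotient are torsion-free over $\Z$, so we may use rational coefficients. The kernel is $\omega_V\HH(KC)$, and its homogeneous elements that survive in the quotient are the $\omega_V\xi$ with $\xi$ a generator. Such an element has grading $\deg\xi-\dim V+b/2$, which proves the claim for $d$. The claim for $d^*$ follows from \cite[Proposition 4.2]{LR1}.
\end{proof}

\begin{proposition}\label{prop:nested}
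If $V\subset V'$, then $\tilde d(Y,\s,V')-\tilde d(Y,\s,V)$ is a nonnegative even integer. The same holds for $\tilde d^{\tw}$.
\end{proposition}

\begin{proof}
Combine Lemma \ref{lem:gamma}(a) with the monotonicity of $\delta(M,V)$ in $V$. All the numbers involved are congruent modulo $2$ to the degrees in which $\HH(C(Y,\s))$ is supported.
\end{proof}

\begin{example}\label{ex:T3a}
Let $Y=T^3$ with its torsion spin$^c$ structure, which we suppress. By \cite[Propositions 8.4 and 8.5]{OSabs}, $\widehat{\HF}(T^3)$ is supported in gradings $\pm\frac12$, $\HF^\infty(T^3)$ has rank $6$, and $\underline d(T^3)=\frac12$. Thus $\tilde d^{\tw}(T^3,H_1)=2$. After cancelling acyclic summands, we may assume that $C=C(T^3)$ is generated in degrees $1$ and $2$.

The element $\alpha$ is nonzero since $6<8$. It has no $\Lambda^1$-component, because $H$ acts by zero on $\HH(C)$. So $\alpha=cU^{-1}\omega$ with $c\ne0$. Let $y\in C$ be a cycle of degree $2$ that is nonzero in $\HH(C)$, and let $\xi$ be a generator with leading term $y$. The element $Dy=\sum v_j\otimes h_jy$ of $KC$ is a $D_\alpha$-cycle, because $\Lambda^4=0$. It is homologous to $\alpha y=\omega\cdot cU^{-1}\xi$, so $\tilde d(T^3,H_1)\ge4$. A larger value would require a nonzero element of $KC$ of degree at least $3$. Hence $\tilde d(T^3,H_1)=4$.
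\end{example}

\section{Properties of the correction terms}\label{sec:props}

We now prove parts (3)--(6) of Theorem \ref{thm:main}. Every numbered proposition, theorem and corollary in this section also holds for $\tilde d^{\tw}$, with the same proof. This gives Theorem \ref{thm:tw}.

\begin{proposition}[Conjugation invariance]
$\tilde d(Y,\bar\s,V)=\tilde d(Y,\s,V)$.
\end{proposition}

\begin{proof}
The involution in (F3) preserves every subspace of $H$, and it does not change $\delta$ by Lemma \ref{lem:funct}(b).
\end{proof}

For the same reason we suppress this involution below.

\begin{proposition}[Orientation reversal]\label{prop:dual}
$\tilde d(-Y,\s,0)=-\tilde d(Y,\s,H_1(Y))$.
\end{proposition}

\begin{proof}
By (F3), $C(-Y,\s)\simeq C(Y,\s)^\vee[b]$. Apply Lemma \ref{lem:gamma}(c).
\end{proof}

Applied to both $Y$ and $-Y$, this is part (4).

\begin{proposition}[Additivity]\label{prop:add}
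$\tilde d(Y\#Y',\s\#\s',V\oplus V')=\tilde d(Y,\s,V)+\tilde d(Y',\s',V')$.
\end{proposition}

\begin{proof}
By (F2), $C(Y\#Y')\simeq C(Y)\mathbin{\hat\otimes}C(Y')$. Apply Lemma \ref{lem:gamma}(b).
\end{proof}

We turn to cobordisms. The next lemma treats the $2$-handles that are not covered by (F4).

\begin{lemma}\label{lem:residue}
Let $W$ be the cobordism from $Y$ to $Y'$ given by a $2$-handle attached along a knot that is nonzero in $H_1(Y)$, with a spin$^c$ structure that is torsion on both ends. Regard $H'=H^1(Y')\cong H^1(W)$ as a hyperplane in $H=H^1(Y)$, with power series ring $S'\subset S$. For every $a\in H\smallsetminus H'$, there is an $S'$-linear local map $\Gamma_aC(Y)\to C(Y')$ of degree zero.
\end{lemma}

\begin{proof}
Write $C=C(Y)$ and $C'=C(Y')$, and note that $S=S'[[a]]$. Viewed as a cobordism from $-Y'$ to $-Y$, the manifold $W$ is as in (F4), and its intersection form vanishes. By (F3) and (F4), there is an $S'$-linear map $f\colon C'^\vee\to C^\vee$ of degree $-1$ that induces an isomorphism on $\HH$. Extend it $S$-linearly and dualize, to obtain an $S$-linear chain map $g\colon C\to S\otimes_{S'}C'$ of degree $-1$.

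Taking the coefficient of $a^{-1}$ in $S[a^{-1}]$ defines an $S'$-linear chain map $\operatorname{res}\colon\Gamma_a\to S'$ of degree $1$. Let $\psi$ be the composite
\[
\Gamma_a\otimes_SC\xrightarrow{\ 1\otimes g\ }\Gamma_a\otimes_{S'}C'\xrightarrow{\ \operatorname{res}\otimes1\ }C'.
\]
Since $\HH$ has rank one at both ends, it suffices to show that $\psi$ is nonzero on $\HH$. The restriction of $\psi$ to $\Gamma_a^{(1)}C$ is the quasi-isomorphism $\Gamma_a^{(1)}C\to(C/aC)[-1]$ followed by the reduction $\bar g\colon C/aC\to C'$. The dual of $\bar g$ over $S'[U]$ is the composite
\[
C'^\vee\xrightarrow{\ f\ }C^\vee\longrightarrow C^\vee/aC^\vee .
\]
The second map is injective on $\HH$, because $a$ acts by zero on $\HH(C^\vee)$. So the composite is nonzero on $\HH$, and by \eqref{eq:localdual} so is $\bar g$.
\end{proof}

\begin{theorem}\label{thm:cob}
Under the hypotheses of Theorem \ref{thm:main}\textup{(6)},
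\[
\tilde d(Y,\ft,V)+e(W,\s)\le\tilde d(Y',\ft',V').
\]
\end{theorem}

\begin{proof}
We first reduce to a single handle. Suppose that $W=W_1\cup_{Y''}W_2$, with $Y''$ connected. A class $u\in H_2(Y'')$ has square zero in $W$. Since the intersection form is semidefinite, $u$ pairs trivially with all of $H_2(W)$. The class $c_1(\s)$ is rationally trivial on $\partial W$, so it is dual to an element of $H_2(W)$ and therefore vanishes on $u$. Thus $\s|_{Y''}$ is torsion. Both pieces have $b_2^+=0$, and additivity of $c_1^2$ and of the signature gives $e(W,\s)=e(W_1,\s)+e(W_2,\s)$.

Let $V''\subset H_1(Y'')$ consist of the classes homologous in $W_1$ to an element of $V$. Then $(W_1,V,V'')$ satisfies the hypotheses. A class in $H_1(Y')$ that is homologous in $W_2$ to an element of $V''$ lies in $V'$. It remains to check that $V''$ injects into $H_1(W_2)$. Suppose $v''\in V''$ dies in $W_2$, and is homologous in $W_1$ to $v\in V$. Then $v$ dies in $W$, so $v=0$ and $v''$ dies in $W_1$ as well. Hence $v''$ is the Mayer--Vietoris boundary of some $z\in H_2(W)$. For all $u\in H_2(Y'')$ we get $v''\cdot u=\pm z\cdot u=0$, so $v''=0$. Thus $(W_2,V'',V')$ satisfies the hypotheses too.

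We may therefore assume that $W$ consists of one handle of index $1$, $2$ or $3$. By Proposition \ref{prop:nested}, we may also assume that $V'=(i')^{-1}(i(V))$.

For a $1$-handle, $Y'=Y\#(S^1\times S^2)$, $V'=V\oplus0$ and $e=0$. The complex $C(S^1\times S^2)$ is
\[
\Q[[t]][U]\xrightarrow{\ e^t-1\ }\Q[[t]][U],
\]
with generators in degrees $1$ and $0$. Its correction terms $\tilde d$ and $\tilde d^{\tw}$ all vanish, so Proposition \ref{prop:add} gives the result.

In the remaining cases, put $G=H^1(W)$. We construct a local map of $G$-complexes
\begin{equation}\label{eq:local}
\Gamma_{\mathbf a}C(Y)\to\Gamma_{\mathbf a'}C(Y')
\end{equation}
of degree $e(W,\s)$, where $\mathbf a$ spans $V^\perp$ and $\mathbf a'$ spans $V'^\perp$. Given this map, parts (b), (a) and (c) of Lemma \ref{lem:funct}, in that order, prove the theorem.

For a $3$-handle, $Y=Y'\#(S^1\times S^2)$, $G=H^1(Y)$ and $e=0$. By (F2) and the description of $C(S^1\times S^2)$ above, setting $t=0$ and projecting onto the generator of degree $0$ gives a quasi-isomorphism $C(Y)\to C(Y')$. It is linear over the power series ring of $G$. For a $2$-handle along a rationally null-homologous knot, again $G=H^1(Y)$, and (F4) gives a local map $C(Y)\to C(Y')$ that is linear over this ring. In both cases $V'^\perp$ is the image of $V^\perp$ in $H^1(Y')$, so applying $\Gamma_{\mathbf a}$ gives \eqref{eq:local}.

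Finally, consider a $2$-handle along a knot that is nonzero in $H_1(Y)$, so that $e=0$. The class of the knot spans $\ker i$, so it is not in $V$. Hence there is an element $a\in V^\perp$ outside the hyperplane $H'$ of Lemma \ref{lem:residue}. We have $V'^\perp=V^\perp\cap H'$, so we may take $\mathbf a=(\mathbf a',a)$. Applying $\Gamma_{\mathbf a'}$ to the map of Lemma \ref{lem:residue} gives \eqref{eq:local}.
\end{proof}

This completes the proofs of Theorems \ref{thm:main} and \ref{thm:tw}. The next two corollaries remove the standardness hypothesis from \cite[Proposition 4.5 and Theorem 4.7]{LR1}.

\begin{corollary}\label{cor:QHcob}
Let $(W,\s)$ be a rational homology cobordism from $(Y,\ft)$ to $(Y',\ft')$, with $\ft$ and $\ft'$ torsion. If $i(V)=i'(V')$, then $d(Y,\ft,V)=d(Y',\ft',V')$, and likewise for $d^*$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:cob} to $W$ and to $-W$, each read in both directions.
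\end{proof}

For instance, a link with vanishing pairwise linking numbers has a concordance invariant for each subspace of the rational span of its meridians, namely the correction term of its zero-surgery. No condition on triple linking numbers is needed.

\begin{corollary}\label{cor:filling}
Let $(X,\s)$ be a negative-semidefinite spin$^c$ $4$-manifold with boundary $(Y,\ft)$, where $\ft$ is torsion. If $V$ contains the kernel of $H_1(Y)\to H_1(X)$, then
\[
c_1^2(\s)+b_2^-(X)\le4d(Y,\ft,V)-2b_1(Y)+4\dim V .
\]
\end{corollary}

\begin{proof}
Remove a ball, and apply Theorem \ref{thm:cob} to the resulting cobordism from $S^3$.
\end{proof}

\begin{example}\label{ex:T3b}
Every line in $H_1(T^3)$ is the kernel associated to some filling by $T^2\times D^2$. Corollary \ref{cor:filling} gives $\tilde d(T^3,V)\ge0$ for $V\ne0$. Viewing a punctured filling as a cobordism from $T^3$ to $S^3$ gives $\tilde d(T^3,V)\le0$ for $V\ne H_1$. The same holds for $\tilde d^{\tw}$. With Example \ref{ex:T3a} and Proposition \ref{prop:dual}, we obtain:
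\[
\begin{array}{c|rrrr}
\dim V&0&1&2&3\\\hline
\tilde d(T^3,V)&-4&0&0&4\\
\tilde d^{\tw}(T^3,V)&-2&0&0&2
\end{array}
\]
The first and last columns, applied to these same cobordisms, show that both conditions on the subspaces in Theorem \ref{thm:cob} are needed.

For $\#^nT^3$ and $V=V_1\oplus\dots\oplus V_n$, additivity gives $\tilde d=4(p-q)$ and $\tilde d^{\tw}=2(p-q)$, where $p$ and $q$ count the summands $V_j$ of dimension $3$ and $0$. When $q>0$, the triple cup product does not vanish on $V^\perp$, so these subspaces lie outside the scope of \cite{LR2}.
\end{example}

\section{An application to the twisted correction term}\label{sec:gap}

We now prove Theorem \ref{thm:gap}. The idea is that several spin$^c$ structures on one negative-definite cobordism give classes of the same grading, and an iterated difference of these classes is annihilated by the $H_1$ action.

Let $Y_0=\#^{2g}(S^1\times S^2)$, and let $B\subset Y_0$ be the genus $g$ Borromean knot, on which zero-surgery gives $\Sigma_g\times S^1$. By \cite[\S9]{OSknot} (see also \cite{JM1}), its knot Floer complex is
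\[
\mathcal C=\Lambda^*H^1(\Sigma_g)\otimes\Q[U,U^{-1}],
\]
with zero differential. The summand $\Lambda^k\otimes U^n$ has filtration level $(i,j)=(-n,k-g-n)$ and grading $i+j$. A class $\gamma\in H_1(Y_0)=H_1(\Sigma_g)$ acts by
\begin{equation}\label{eq:action}
\gamma\cdot\eta=\iota_\gamma\eta+U\,\PD(\gamma)\wedge\eta .
\end{equation}
Let $x$ span $\Lambda^{2g}\otimes U^0$. It is the top generator of $\HF^{\le0}(Y_0)$, of grading $g$, and it freely generates $\mathcal C=\HF^\infty(Y_0)$ over $\Lambda[U,U^{-1}]$, where $\Lambda=\Lambda^*H_1(Y_0)$.

Fix a large integer $m$, and attach a $2$-handle along $B$ with framing $-m$. Let $F_\pm$ be the maps on $\HF^\infty$ for the two spin$^c$ structures that are torsion on $Y_0$ and whose Chern classes evaluate to $\pm m$ on the capped-off Seifert surface. They have the same degree and the same target, and they are isomorphisms of $\Lambda[U,U^{-1}]$-modules \cite[Proposition 9.4]{OSabs}.

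\begin{lemma}\label{lem:phi}
Let $\gamma_1,\gamma_1',\dots,\gamma_g,\gamma_g'$ be a symplectic basis of $H_1(\Sigma_g)$. After possibly exchanging the labels $\pm$, the map $F_+$ is a nonzero multiple of $F_-\circ\phi$, where
\[
\phi=\prod_{k=1}^g\bigl(1+\varepsilon_kU^{-1}\gamma_k\gamma_k'\bigr)\qquad\text{for some }\varepsilon_k\in\{\pm1\}.
\]
\end{lemma}

\begin{proof}
By the large surgery theorem \cite[\S4]{OSknot}, in the form stated in \cite[Theorem 2.1 and the discussion after it]{JM1}, we have $F_+=\pm F_-\circ J$. Here $J$ is the automorphism of $\mathcal C$ induced by changing the basepoint, which carries $\mathcal C\{i\le0\}$ onto $\mathcal C\{j\le0\}$. Since $J=\pm F_-^{-1}F_+$, it has degree zero and is $\Lambda[U,U^{-1}]$-linear. It is thus determined by $J(x)$, which is a nonzero element of $\mathcal C\{j\le0\}$ of grading $g$. Any such element is a multiple of $1\otimes U^{-g}$.

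For $g=1$, formula \eqref{eq:action} gives $\gamma_1\gamma_1'\cdot x=\pm1\pm Ux$, so $1\otimes U^{-1}=\pm(1\pm U^{-1}\gamma_1\gamma_1')x$. In general, $\mathcal C$ with the action \eqref{eq:action} is the tensor product of $g$ copies of the genus one module. Hence $1\otimes U^{-g}=\pm\phi x$ for suitable signs $\varepsilon_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Take $g$ parallel copies of $B$, pushed off along the Seifert framing, and attach a $2$-handle with framing $-m$ along each. This gives a negative-definite cobordism $X$ from $Y_0$ to a manifold $Z$. The groups $H^1(Y_0)$, $H^1(X)$ and $H^1(Z)$ are identified by restriction, so $b_1(Z)=2g$ and the triple cup product of $Z$ vanishes. Thus $\HF^\infty(Z)$ is standard.

Let $\Sigma^1,\dots,\Sigma^g\subset X$ be the capped-off Seifert surfaces. For $\sigma\in\{\pm1\}^g$, let $\s_\sigma$ be the spin$^c$ structure that is torsion on $Y_0$ and has $\langle c_1(\s_\sigma),\Sigma^k\rangle=\sigma_km$. These differ by sums of classes $\pm\PD[\Sigma^k]$, so they all restrict to the same torsion structure $\ft$ on $Z$. The induced maps $F_\sigma$ all have degree $e=g(1-m)/4$, and are isomorphisms on $\HF^\infty$.

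Suppose $\sigma$ and $\sigma'$ differ only in the $k$th entry. Attach the $k$th handle first. The two spin$^c$ structures agree on the rest of $X$. The composition law \cite[Theorem 3.4]{OS4} has a single term, since $H^1$ of the intermediate level is restricted from the first handle cobordism. So Lemma \ref{lem:phi} shows that $F_{\sigma'}$ is a nonzero multiple of $F_\sigma\circ\phi^{\pm1}$, with the sign determined by the direction of the change.

Changing the signs one at a time, we find a map $F$ among the $F_\sigma$ for which
\[
F(x),\ \phi F(x),\ \dots,\ \phi^gF(x)
\]
all lie in the image of $\HF^{\le0}(Z,\ft)$. So does their linear combination
\[
(\phi-1)^gF(x)=\pm g!\,U^{-g}\gamma_1\gamma_1'\cdots\gamma_g\gamma_g'\,F(x).
\]
This class is nonzero, is annihilated by $H_1(Z)$, and has grading $g+e$. Therefore
\begin{equation}\label{eq:lower}
\dbot(Z,\ft)\ge g+e .
\end{equation}

Now attach a $0$-framed $2$-handle to $Z$ along one more parallel copy of $B$. This gives a cobordism $W$ with zero intersection form, into which $H_1(Z)$ injects. After the new surgery, the other $g$ copies bound disjoint disks. So the far end of $W$ is $Y'=(\Sigma_g\times S^1)\#(\#^gL)$, where $L$ is $(-m)$-surgery on the unknot.

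Extend $\s_\sigma$ over $W$ so that its Chern class vanishes on the new capped-off Seifert surface. The restriction $\ft'$ to $Y'$ is torsion. The Chern class evaluates to $\pm m$ on the sphere of square $-m$ associated to each summand $L$, so each summand has correction term $(1-m)/4$. Behrens and Golla \cite[\S6]{BG} computed $\underline d(\Sigma_g\times S^1)=(-1)^{g+1}/2$, which says that $\tilde d^{\tw}(\Sigma_g\times S^1,H_1)=2\lceil g/2\rceil$. By Theorem \ref{thm:cob} and Proposition \ref{prop:add},
\[
\underline d(Z,\ft)+g=\tilde d^{\tw}(Z,\ft,H_1)\le\tilde d^{\tw}(Y',\ft',H_1)=2\lceil g/2\rceil+e .
\]
Together with \eqref{eq:lower}, this gives $\dbot(Z,\ft)-\underline d(Z,\ft)\ge2g-2\lceil g/2\rceil=2\lfloor g/2\rfloor$.
\end{proof}

The same cobordism $W$ shows that any family satisfying (1), (5) and (6) of Theorem \ref{thm:main} has $\tilde d(\Sigma_g\times S^1,H_1)\ge2g$. For $g\ge2$, this exceeds the twisted value $2\lceil g/2\rceil$. So no additive extension of the invariants of \cite{LR1} satisfying the cobordism inequality can agree with $\underline d$ even on these products.

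\end{document}
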